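\documentclass[11pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\problembox}[3]{\par\medskip\noindent
\fbox{\parbox{.96\textwidth}{\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3}}\par\medskip}

\title{Intersection of Arbitrary Jump Systems with Degree Constraints\\ by Quadratically Many Parity Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

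\begin{document}
\maketitle

\begin{abstract}
The jump system intersection problem is an abstraction of the optimal general factor problem.
It asks for a vector $x$ in a jump system $J \subseteq \Z^V$ that maximizes a linear function subject to $x(v) \in B(v)$ for $v \in V$,
where no $B(v)$ has a gap of length more than one.
Kobayashi reduced it in weakly polynomial time to the case in which every $B(v)$ is a parity interval,
assuming that $J$ has a strong base orderability property.
We remove this assumption.
For every jump system, given a point of $J$ in the bounding box of the constraints, we solve the problem with at most $2n^2+2n+1$ calls to an oracle for the parity case, where $n=|V|$.
The bound depends neither on the objective nor on the sets $B(v)$, and it is optimal up to a constant factor.
The result extends to all M-concave functions on jump systems.
It yields a strongly polynomial algorithm for general factors with real weights and arbitrary edge capacities,
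and a polynomial algorithm for the weighted analogue of the problem for linear matroids.
\end{abstract}

\section{Introduction}

\subsection{General Factor Problem}

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges, and let a set $B(v) \subseteq \Z$ be attached to each vertex $v$.
A \emph{$B$-factor} is a set $F \subseteq E$ whose degree $d_F(v)$ belongs to $B(v)$ at every vertex.
We say that $B(v)$ has a \emph{gap of length $p$} if two successive members of $B(v)$ differ by $p+1$.
Deciding whether a $B$-factor exists is NP-hard when gaps of length two are allowed~\cite{Lovasz72},
and Cornu\'ejols~\cite{Cornuejols} proved it to be polynomially solvable when all gaps have length at most one.
We consider only the latter situation.
A basic special case is that each $B(v)$ is a \emph{parity interval}, that is, a set of the form $\{\alpha, \alpha+2, \dots, \beta\}$.
This case reduces to matching, with or without edge weights.

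The optimization problem for general $B$ was solved much later.
Dudycz and Paluch~\cite{DP} found a maximum weight $B$-factor by local search and scaling in $O(mn^6 \log W)$ time, where $W$ is the largest weight.
Strongly polynomial algorithms were designed for restricted constraints:
by Szab\'o~\cite{Szabo09} when the integers in the gaps of each $B(v)$ have the same parity,
and by Shao and \v{Z}ivn\'y~\cite{SZ}, for real weights, when each $B(v)$ is an interval, a parity interval, or a translate of $\{0,1,3\}$ or $\{0,2,3\}$.
Recently, Seb\H{o}~\cite{Sebo} presented a solution of the existence problem that uses $O(n^2)$ parity factor computations.
He asked whether the results on optimization can likewise be proved by a reduction to weighted classical factors.

\subsection{Jump System Intersection}

Let $V$ be a set of size $n$.
For $x,y \in \Z^V$, an \emph{$(x,y)$-step} is a vector $s \in \Z^V$ with $\|s\|_1=1$ such that $x+s$ is closer to $y$ than $x$ is in the $\ell_1$-norm.
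Following Bouchet and Cunningham~\cite{BC}, we call a non-empty set $J \subseteq \Z^V$ a \emph{jump system} if the following holds.
\begin{description}
\item[(JUMP)]
If $x,y \in J$ and $s$ is an $(x,y)$-step with $x+s \notin J$, then $x+s+t \in J$ for some $(x+s,y)$-step $t$.
\end{description}
The degree sequences of the subgraphs of a graph form a jump system, and so do matroids, delta-matroids, and integral polymatroids.
The jump systems in $\Z$ are the non-empty sets whose gaps have length at most one.
Borrowing a term from~\cite{Sebo}, we call a direct product $B = \prod_{v \in V} B(v)$ of finite one-dimensional jump systems a \emph{sponge}.
A direct product of parity intervals is called a \emph{parity box}.
Kobayashi~\cite{Kobayashi} introduced the following problem.

\problembox{Jump System Intersection}{A jump system $J \subseteq \Z^V$, a sponge $B \subseteq \Z^V$, and a vector $c \in \R^V$.}
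{Maximize $c^\top x$ over $x \in J \cap B$, or report that $J \cap B = \emptyset$.}

Already for $B = \{0,2\}^V$, this contains matroid parity, which requires exponentially many membership queries~\cite{JK}.
The natural goal is therefore a reduction to the case of parity boxes.
A \emph{parity oracle} receives a parity box $P$ and returns a maximizer of the objective over $J \cap P$, or reports that $J \cap P$ is empty.

Kobayashi obtained such a reduction for the jump systems with the following property,
which is modeled on strongly base orderable matroids.
\begin{description}
\item[(SBO-JUMP)]
For all $x,y \in J$, we can write $y-x = p_1 + \dots + p_\ell$ with $p_i \in \Z^V$, $\|p_i\|_1=2$, and $2\ell = \|y-x\|_1$,
in such a way that $x$ plus the sum of any subfamily of the $p_i$ lies in $J$.
\end{description}

\begin{theorem}[Kobayashi {\cite[Theorem 1.4]{Kobayashi}}]
\label{thm:kobayashi}
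Suppose that $c$ is integral, and that
{\rm (C1)} a point of $J \cap B$ is given,
{\rm (C2)} $J$ satisfies (SBO-JUMP), and
{\rm (C3)} a parity oracle is available.
Then {\sc Jump System Intersection} can be solved in time polynomial in the binary length of $c$ and of the lists of all elements of the sets $B(v)$.
\end{theorem}

Degree sequences satisfy (C2), but the bases of the graphic matroid of $K_4$ do not,
and neither does any jump system containing vectors of both odd and even coordinate sum.
The bound on the number of oracle calls in~\cite{Kobayashi} is $O(n^2 \sum_{v} |B(v)| \log \Gamma)$,
where $\Gamma$ is the initial gap in the objective value.
For the existence problem, Seb\H{o}'s method extends to jump systems~\cite{Sebo}, and Szab\'o~\cite{Szabo08} used it for linear matroids.
We are not aware of an earlier reduction of the optimization problem that works without (C2).

\subsection{Our Contribution: Reduction for All Jump Systems}

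We show that (C2) can be deleted from Theorem~\ref{thm:kobayashi}, and that the number of oracle calls can be bounded in terms of $n$ alone.
Let $I(v)$ be the set of integers between $\min B(v)$ and $\max B(v)$, and let $I := \prod_{v \in V} I(v)$ be the \emph{bounding box} of $B$.

\begin{theorem}
\label{thm:main}
Let $J$ be an arbitrary jump system, and suppose that a parity oracle and a point $x_0 \in J$ are given.
\begin{enumerate}
\item[(i)]
If $x_0 \in I$, in particular if {\rm (C1)} holds, then {\sc Jump System Intersection} can be solved with at most $2n^2+2n+1$ oracle calls.
\item[(ii)]
For any $x_0 \in J$, it can be solved with $O(n^2 \log L)$ calls, where $L := 2+\max_{y \in I} \|y-x_0\|_\infty$.
If parity oracles for the objectives $\pm x(v)$, $v \in V$, are also available, then $O(n^2)$ calls suffice.
\end{enumerate}
\end{theorem}

Each $B(v)$ may be given succinctly, as the sorted list of its maximal parity intervals.
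Apart from the oracle, the algorithm in (i) performs $O(n^3)$ arithmetic operations and $O(n^2)$ searches in these lists.
It is thus a strongly polynomial reduction.
The number of calls cannot be improved by more than a factor of $4+o(1)$, even under the hypotheses of Theorem~\ref{thm:kobayashi}.

\begin{theorem}
\label{thm:lower}
Every algorithm that accesses $J$ only through a parity oracle and solves {\sc Jump System Intersection} with error probability at most $\varepsilon$
makes at least $(1-2\varepsilon)\binom{n}{2}$ calls in expectation on some instance.
This holds even if {\rm (C1)} and {\rm (C2)} are satisfied, $B=\{0,1\}^V$, and $c$ is the all-one vector.
\end{theorem}

The two remaining hypotheses of Theorem~\ref{thm:main} are necessary.
The parity oracle solves a special case of the problem itself.
If no point of $J$ is given, then $2^n-1$ calls are needed to locate a one-point jump system in $\{0,1\}^V$,
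because a parity box contains at most one point of this cube.

Theorem~\ref{thm:main} extends to a class of nonlinear objectives that includes all M-concave functions on constant parity jump systems (Theorem~\ref{thm:valuated}).
This removes the SBO hypothesis from the valuated theorem of~\cite{Kobayashi} as well.
As applications, we reduce the weighted general factor problem with arbitrary edge capacities to $O(n^2)$ weighted $b$-matching problems (Theorem~\ref{thm:factor}),
which gives a reduction of the kind asked for by Seb\H{o},
and we solve the weighted version of the matroid problem in~\cite{Szabo08} (Theorem~\ref{thm:matroid}).

The key is a sensitivity result (Lemma~\ref{lem:key}):
when a sponge is translated by a unit vector, some new optimal solution is obtained by letting at most one coordinate pass to a neighboring maximal parity interval.
We then show that $2n$ translations are enough to reach $B$.
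The neighborhoods that we search come from~\cite{DP,Kobayashi}.
The idea of treating the coordinates one at a time, with a single local search for each, is due to Shao and \v{Z}ivn\'y~\cite{SZ}.
They pass from one parity interval of $B(v)$ to the other, and they show by an example that their structural theorem can fail if the two intervals are interchanged.
Translating the whole constraint avoids this difficulty.
Our proof uses no decomposition into paths.
It studies the edges of regular subdivisions of a cube,
the viewpoint taken by Cheung, Chin, Liu, and Vinzant~\cite{CCLV} to define valuated delta-matroids.

\subsection{Organization}

Section~\ref{sec:pre} fixes the notation and isolates the property of the objective that we need.
Section~\ref{sec:alg} presents the algorithm, derives Theorem~\ref{thm:main} from Lemma~\ref{lem:key}, and proves Theorem~\ref{thm:lower}.
Lemma~\ref{lem:key} is proved in Section~\ref{sec:key}.
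Section~\ref{sec:val} deals with the valuated problem, and Section~\ref{sec:app} with the applications to graphs and matroids.
Section~\ref{sec:con} lists some open questions.

\section{Preliminaries}
\label{sec:pre}

We write $\chi_v$ for the unit vector of $v \in V$, and $X \sd Y$ for the symmetric difference of two sets.
For a weight vector $w$, let $w(X) := \sum_{e \in X} w(e)$.
A \emph{box} is a direct product of intervals of integers, and $[x,y]$ denotes the smallest box containing $x$ and $y$.
Every sponge is a jump system, and so is every non-empty intersection of a jump system with a box.

Let $A$ be a sponge.
By cutting $A(v)$ between every two of its members that differ by one,
we partition it into parity intervals $P_1, P_2, \dots$ with $\min P_{i+1} = \max P_i + 1$.
These are the \emph{maximal parity intervals} of $A(v)$.
For $\alpha \in P_i$, put $\tau_v(\alpha) := i$.
As in~\cite{Kobayashi}, we measure the distance between $x,y \in A$ by
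\[
\dist_A(x,y) := \sum_{v \in V} |\tau_v(x(v)) - \tau_v(y(v))| .
\]
This is a pseudometric on $A$, and $\dist_A(x,y) \le \|x-y\|_1$.

For a function $f \colon J \to \R$ and $p \in \R^V$, let $f_p(x) := f(x) + p^\top x$.
We regard $f$ as $-\infty$ outside $J$.
The following \emph{short edge property} is all that we use about the objective.
\begin{description}
\item[(SE)]
If $x,y \in J$ and $p \in \R^V$ satisfy $\|x-y\|_1 \ge 3$ and $f_p(x) = f_p(y)$,
then $f_p(z) \ge f_p(x)$ for some $z \in [x,y] \setminus \{x,y\}$.
\end{description}
It is clearly inherited by the restriction of $f$ to a box.
The next lemma is a form of the well-known fact that delta-matroid polytopes have only short edges.

\begin{lemma}
\label{lem:linear}
Every linear function on a jump system satisfies (SE).
\end{lemma}

\begin{proof}
Let $x,y,p$ be as in (SE), and write $f_p(z) = q^\top z$ for $z \in J$.
Among the coordinates in which $x$ and $y$ differ, choose $v$ with the largest $|q(v)|$, and let $s \in \{\chi_v, -\chi_v\}$ be an $(x,y)$-step.
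Since $-s$ is a $(y,x)$-step and $q^\top x = q^\top y$, we may assume by symmetry that $q^\top s = |q(v)|$.
By (JUMP), $J$ contains $z = x+s$ or $z = x+s+t$ for an $(x+s,y)$-step $t$.
The choice of $v$ gives $|q^\top t| \le q^\top s$, so $q^\top z \ge q^\top x$ in both cases.
Moreover, $z \in [x,y]$ and $1 \le \|z-x\|_1 \le 2$, and hence $z \notin \{x,y\}$.
\end{proof}

\section{Algorithm and Correctness}
\label{sec:alg}

In this section, $f$ is a function with (SE) on a jump system $J$, and the parity oracle maximizes $f$.
By Lemma~\ref{lem:linear}, this covers $f(x) = c^\top x$.
The algorithm rests on part (i) of the following lemma, which is proved in Section~\ref{sec:key}.
Part (ii) is used in Section~\ref{sec:val}.

\begin{lemma}
\label{lem:key}
Let $A$ be a sponge, let $x \in J \cap A$, and let $u \in V$.
\begin{enumerate}
\item[(i)]
If $x$ maximizes $f$ over $J \cap A$ and $J \cap (A+\chi_u) \neq \emptyset$,
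then some maximizer $y$ of $f$ over $J \cap (A+\chi_u)$ satisfies $\dist_A(x, y-\chi_u) \le 1$.
\item[(ii)]
If $x$ does not maximize $f$ over $J \cap A$,
then some $y \in J \cap A$ satisfies $f(y) > f(x)$ and $\dist_A(x,y) \le 2$.
\end{enumerate}
\end{lemma}

\subsection{Optimization by Translations}

Put $\kappa_A(v) := 0$ if $A(v)$ is a parity interval, $\kappa_A(v) := 1$ if it is an interval with at least two elements, and $\kappa_A(v) := 2$ otherwise.

\begin{lemma}
\label{lem:shift}
Let $A$ be a sponge and let $u \in V$.
Given a maximizer $x$ of $f$ over $J \cap A$,
we can find a maximizer of $f$ over $J \cap (A+\chi_u)$, or conclude that this set is empty,
with at most $1+\sum_{v \in V} \kappa_A(v)$ oracle calls.
\end{lemma}

\begin{proof}
Let $P(v)$ be the maximal parity interval of $A(v)$ that contains $x(v)$.
The set $N := \{ a \in A \mid \dist_A(x,a) \le 1\}$ is the union of $\prod_v P(v)$ and of the parity boxes obtained from it
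by replacing one factor $P(v)$ with the preceding or the following maximal parity interval of $A(v)$.
There is no such replacement if $A(v)$ is a parity interval.
If $A(v)$ is an interval, the replacements can be merged into the single parity interval $\{x(v)-1, x(v)+1\} \cap A(v)$.
Thus $N$ is a union of at most $1+\sum_v \kappa_A(v)$ parity boxes.
We translate each of them by $\chi_u$, call the oracle, and return the best answer.
This is correct by Lemma~\ref{lem:key}(i).
\end{proof}

We denote this procedure by $\textsc{Shift}(A,x,u)$. It returns \textsf{none} if $J \cap (A+\chi_u)$ is empty.

Suppose that $x_0 \in J \cap I$ is given.
We replace $J$ with $J \cap I$, so that $J \subseteq I$ from now on.
The oracle for the new $J$ is obtained by intersecting each query with $I$.
Let $V = \{v_1, \dots, v_n\}$, and define parity intervals
\[
Q(v) := \{ \alpha \in \Z \mid \min B(v) - 1 \le \alpha \le \max B(v),\ \alpha \equiv x_0(v) \ (\mathrm{mod}\ 2) \}.
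\]
For $k = 0, 1, \dots, n$, consider the sponges
\begin{align*}
A_k &:= I(v_1) \times \dots \times I(v_k) \times Q(v_{k+1}) \times \dots \times Q(v_n), \\
B_k &:= B(v_1) \times \dots \times B(v_k) \times I(v_{k+1}) \times \dots \times I(v_n).
\end{align*}
Then $A_0$ is a parity box containing $x_0$, $A_n = I = B_0$, and $B_n = B$.
Algorithm~\ref{alg:main} first relaxes the parity constraints one by one, and then imposes the constraints $B(v)$ one by one.

\begin{algorithm}
\KwInput{$B$, a point $x_0 \in J \cap I$, and a parity oracle for $f$.}
\KwOutput{A maximizer of $f$ over $J \cap B$, or \textsf{infeasible}.}
$x \gets$ a maximizer of $f$ over $J \cap A_0$\;
\For{$k = 1, \dots, n$}{
  $y \gets \textsc{Shift}(A_{k-1}, x, v_k)$\;
  \lIf{$y \neq \textsf{\upshape none}$ {\upshape and} $f(y) > f(x)$}{$x \gets y$}
}
\For{$k = 1, \dots, n$}{
  \If{$x(v_k) \notin B(v_k)$}{
    $x \gets \textsc{Shift}(B_k - \chi_{v_k}, x, v_k)$\;
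    \lIf{$x = \textsf{\upshape none}$}{\Return{\textsf{\upshape infeasible}}}
  }
}
\Return{$x$}\;
\caption{Algorithm for {\sc Jump System Intersection}}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We first show by induction that $x$ maximizes $f$ over $J \cap A_k$ after iteration $k$ of the first loop.
Every integer in $I(v_k)$ lies in $Q(v_k)$ or in $Q(v_k)+1$. Together with $J \subseteq I$, this gives
\[
J \cap A_k = (J \cap A_{k-1}) \cup \big( J \cap (A_{k-1} + \chi_{v_k}) \big).
\]
The old $x$ is optimal in the first set, and Lemma~\ref{lem:shift} optimizes over the second.
This proves the assertion, and the iteration uses at most $1+(k-1) = k$ calls.

Next we show that iteration $k$ of the second loop either finds a maximizer over $J \cap B_k$ or correctly reports infeasibility.
At its start, $x$ is a maximizer over $J \cap B_{k-1}$.
If $x(v_k) \in B(v_k)$, then $x$ is also a maximizer over the subset $J \cap B_k$.
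Otherwise $x(v_k)$ lies in a gap of $B(v_k)$, and so $x(v_k)+1 \in B(v_k)$.
Hence $x$ belongs to the sponge $A := B_k - \chi_{v_k}$.
Since $J \subseteq I$, we have $J \cap A \subseteq J \cap B_{k-1}$.
It follows that $x$ maximizes $f$ over $J \cap A$, and Lemma~\ref{lem:shift} applies with $A + \chi_{v_k} = B_k$.
If $J \cap B_k$ is empty, then so is its subset $J \cap B$.
The iteration uses at most $1+2k+(n-k) = n+k+1$ calls.

The output is therefore correct, and the total number of calls is at most
\[
1 + \sum_{k=1}^n k + \sum_{k=1}^n (n+k+1) = 2n^2+2n+1. \qedhere
\]
\end{proof}

Each of the at most $2n$ executions of {\sc Shift} locates $n$ numbers in the lists describing the constraints.
Writing down a query and computing $c^\top x$ for its answer take $O(n)$ operations.
This gives the running time stated after Theorem~\ref{thm:main}.

\subsection{Reaching the Bounding Box}

To prove Theorem~\ref{thm:main}(ii), it remains to move an arbitrary point of $J$ into $I$.
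This is a standard greedy task, and a polynomial algorithm for it also follows from the work of Shioura and Tanaka~\cite{ST}.
We include an argument that gives the stated bounds.
For $U \subseteq V$, let $J[x,U]$ be the set of points of $J$ that agree with $x$ outside $U$.

\begin{lemma}
\label{lem:push}
Let $J$ be a finite jump system, let $u \in U \subseteq V$, and let $v \in V \setminus U$.
Suppose that $x \in J$ has the largest $u$-coordinate in $J[x,U]$.
Among the points with the largest $u$-coordinate in $J[x,\{u,v\}]$, let $x'$ minimize $|x'(v)-x(v)|$.
Then $x'$ has the largest $u$-coordinate in $J[x, U \cup \{v\}]$.
\end{lemma}

\begin{proof}
Let $d := x'(u)-x(u) \ge 0$.
Starting from $x$, apply (JUMP) with target $x'$ and step $\chi_u$ until the $u$-coordinate equals $x'(u)$.
There are at most $d$ applications, and each changes the $v$-coordinate by at most one.
The choice of $x'$ thus implies $|x'(v)-x(v)| \le d$.

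Assume that $y(u) > x'(u)$ for some $y \in J[x, U \cup \{v\}]$.
Applying (JUMP) to $x'$, $y$, and $\chi_u$, we obtain $z \in J[x, U \cup \{v\}]$ with $z(u) > x'(u)$ that differs from $x'$ in at most one coordinate other than $u$.
Since $z \notin J[x,\{u,v\}]$ by the choice of $x'$, there is such a coordinate and it lies in $U$. Hence $z(v) = x'(v)$.
Starting from $z$, apply (JUMP) with target $x$ and a step in the coordinate $v$ until the $v$-coordinate equals $x(v)$.
There are at most $d$ applications, and each lowers the $u$-coordinate by at most one.
We reach a point of $J[x,U]$ whose $u$-coordinate is at least $z(u)-d > x(u)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $C = \prod_v C(v)$ be the smallest box containing $I$ and $x_0$, and put $x := x_0$.
We process each $u \in V$ once, keeping $x \in J \cap C$ and $I \subseteq C$.
If $x(u) < \min I(u)$, then $\max C(u) = \max I(u)$, and we move $x$ to a point of the jump system $J \cap C$ with the largest $u$-coordinate.
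If this coordinate is still less than $\min I(u)$, then $J \cap I = \emptyset$ and we stop.
The case $x(u) > \max I(u)$ is symmetric.
Unless we have stopped, we now have $x(u) \in I(u)$, and we replace $C(u)$ with $I(u)$.
At the end $x \in J \cap I$, and part (i) applies.

To maximize the $u$-coordinate over $J \cap C$, we first do so with all other coordinates fixed, and then apply Lemma~\ref{lem:push} $n-1$ times.
In total we solve $O(n^2)$ subproblems, each with at most two free coordinates.
A box with two free coordinates is a union of at most four parity boxes, so four calls decide whether it meets $J$.
Each subproblem is therefore solved by two binary searches with $O(\log L)$ calls.
With oracles for the objectives $\pm x(u)$ and $\pm x(v)$, a constant number of calls is enough:
we maximize the $u$-coordinate, fix it, and find the nearest point on each side of $x(v)$.
\end{proof}

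\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $x_0 := \mathbf 0$ and $J_0 := \{\mathbf 0\}$, and let $J_{uv} := \{\mathbf 0, \chi_u+\chi_v\}$ for distinct $u,v \in V$.
All these sets satisfy (SBO-JUMP).
A query gets the same answer for $J_0$ and $J_{uv}$ unless it contains $\chi_u+\chi_v$.
Let $q_{uv}$ be the probability that the algorithm makes such a query when it runs on $J_0$.
On $J_0$ it outputs $\mathbf 0$ with probability at least $1-\varepsilon$.
Hence on $J_{uv}$ it outputs the non-optimal point $\mathbf 0$ with probability at least $1-\varepsilon-q_{uv}$, which forces $q_{uv} \ge 1-2\varepsilon$.
A parity box contains at most one point of $\{0,1\}^V$,
so the expected number of calls on $J_0$ is at least $\sum_{\{u,v\}} q_{uv} \ge (1-2\varepsilon)\binom n2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}
\label{sec:key}

We encode $J$ and $A$ as families of sets on disjoint ground sets, and then identify the two ground sets one element at a time.
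The point of the proof is that a certain bound on adjacent sets survives each identification.
The encoding may be very large, but it is never constructed by the algorithm.

\subsection{Adjacent Sets}

Let $\D$ be a family of subsets of a finite set $E$, and let $g \colon \D \to \R$.
For $w \in \R^E$, put $g_w(X) := g(X)+w(X)$.
Two distinct sets $X,Y \in \D$ are \emph{adjacent for $g$} if, for some $w$, they are the only maximizers of $g_w$.
Geometrically, they span an edge of the regular subdivision induced by $g$.
We begin with three standard polyhedral facts.

\begin{lemma}
\label{lem:basic}
Let $e \in E$, $\D^0 := \{X \in \D \mid e \notin X\}$, $\D^1 := \{X \in \D \mid e \in X\}$, and $i \in \{0,1\}$.
\begin{enumerate}
\item[(a)]
Sets that are adjacent for the restriction of $g$ to $\D^i$ are adjacent for $g$.
\item[(b)]
If $X$ maximizes $g_w$ over $\D^i$ and $\D^{1-i} \neq \emptyset$, then $X$ is adjacent for $g$ to some maximizer of $g_w$ over $\D^{1-i}$.
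\item[(c)]
If $X \in \D$ does not maximize $g$, then $X$ is adjacent for $g$ to some $Y$ with $g(Y) > g(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add a large positive or negative number to the weight of $e$.

For (b) and (c), note that for fixed $X$ and $a \in \R^E$, the function $Z \mapsto a(X \sd Z)$ is of the form $w'(Z)$ plus a constant.
To prove (b), take a positive vector $a$ with pairwise distinct subset sums, and let $h(Z) := g_w(Z) - \eta\, a(X \sd Z)$ for a small $\eta > 0$.
Then $X$ is the unique maximizer of $h$ over $\D^i$.
Also, $h$ has a unique maximizer $Y$ over $\D^{1-i}$, and $Y$ maximizes $g_w$ over $\D^{1-i}$.
After changing the weight of $e$ so that $X$ and $Y$ have the same value, they are the only maximizers over $\D$.

To prove (c), let $a$ be a positive vector and put $\rho(Z) := (g(Z)-g(X))/a(X \sd Z)$ for the sets $Z$ with $g(Z) > g(X)$.
By choosing $a$ outside finitely many hyperplanes, we make these ratios pairwise distinct.
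If $Y$ has the largest ratio, then $X$ and $Y$ are the only maximizers of $Z \mapsto g(Z) - \rho(Y)\, a(X \sd Z)$.
\end{proof}

The next lemma describes the effect of identifying two elements.

\begin{lemma}
\label{lem:glue}
Let $e,e' \in E$ be distinct, and let $\mu$ be a pseudometric on $\D$ such that
\begin{equation}
\label{eq:glue}
\mu(X,Y) + |(X \sd Y) \cap \{e,e'\}| \le 2
\end{equation}
whenever $X$ and $Y$ are adjacent for $g$.
Let $\D'$ consist of the sets in $\D$ that contain both or neither of $e$ and $e'$.
Then $\mu(X,Y) \le 2$ whenever $X$ and $Y$ are adjacent for the restriction of $g$ to $\D'$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the only maximizers of $g_w$ over $\D'$.
Partition $\D$ into $\D^{00}$, $\D^{10}$, $\D^{01}$, and $\D^{11}$, where the first index records the membership of $e$ and the second that of $e'$.
Thus $\D' = \D^{00} \cup \D^{11}$.
If $\D' = \D$, then $X$ and $Y$ are adjacent for $g$.
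The same is true if they lie in the same part, by two applications of Lemma~\ref{lem:basic}(a).
In these cases (\ref{eq:glue}) gives the conclusion.

Otherwise we may assume by symmetry that $X \in \D^{00}$, $Y \in \D^{11}$, and $\D^{10} \neq \emptyset$.
Then $X$ and $Y$ are the unique maximizers of $g_w$ over $\D^{00}$ and $\D^{11}$, respectively.
Let $Z$ be a maximizer of $g_w$ over $\D^{10}$.
Apply Lemma~\ref{lem:basic}(b) to $Z$, the element $e$, and the restriction of $g$ to $\D^{00} \cup \D^{10}$.
It shows that $Z$ is adjacent to $X$ for this restriction, and hence for $g$ by Lemma~\ref{lem:basic}(a).
Since $e \in X \sd Z$, inequality (\ref{eq:glue}) gives $\mu(X,Z) \le 1$.
The same argument with $e'$ and $\D^{10} \cup \D^{11}$ gives $\mu(Z,Y) \le 1$.
The triangle inequality now yields $\mu(X,Y) \le 2$.
\end{proof}

\subsection{Splitting the Coordinates}

We use the splitting operation, which is familiar for jump systems and M-convex functions (see, e.g.,~\cite{KMT}).
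Let $l \in \Z^V$, and let a finite set $E$ be partitioned into possibly empty blocks $E_v$, $v \in V$.
For $X \subseteq E$, define $\pi(X) \in \Z^V$ by $\pi(X)(v) := l(v) + |X \cap E_v|$.
The \emph{splitting} of $f \colon J \to \R$ is the function $X \mapsto f(\pi(X))$ on $\{X \subseteq E \mid \pi(X) \in J\}$.

\begin{lemma}
\label{lem:splitf}
If $f$ satisfies (SE) and $X,Y$ are adjacent for its splitting $g$, then $|X \sd Y| \le 2$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the only maximizers of $g_w$, and put $x := \pi(X)$ and $y := \pi(Y)$.
Suppose first that some block contains both an element $e \in X \setminus Y$ and an element $e' \in Y \setminus X$.
The sets $X \sd \{e,e'\}$ and $Y \sd \{e,e'\}$ have the images $x$ and $y$, and their total weight is $w(X)+w(Y)$.
Hence both are maximizers, which forces $X \sd \{e,e'\} = Y$.

In the remaining case, $X \cap E_v$ and $Y \cap E_v$ are nested for every $v$, so $|X \sd Y| = \|x-y\|_1$.
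Assume that this number is at least three.
Let $p(v)$ be the average of $w$ on $(X \sd Y) \cap E_v$, or zero if this set is empty.
Then $w(Y)-w(X) = p^\top (y-x)$, and therefore $f_p(x) = f_p(y)$.
By (SE), there is $z \in [x,y] \setminus \{x,y\}$ with $f_p(z) \ge f_p(x)$.
Construct $Z$ from $X$ as follows.
If $z(v) > x(v)$, add the $z(v)-x(v)$ heaviest elements of $(Y \setminus X) \cap E_v$.
If $z(v) < x(v)$, delete the $x(v)-z(v)$ lightest elements of $(X \setminus Y) \cap E_v$.
Then $\pi(Z) = z$ and $w(Z)-w(X) \ge p^\top (z-x)$.
Consequently $g_w(Z) - g_w(X) \ge f_p(z) - f_p(x) \ge 0$, and $Z$ is a third maximizer. This is a contradiction.
\end{proof}

For a sponge, we have a stronger bound.

\begin{lemma}
\label{lem:splitA}
If $X,Y$ are adjacent for the splitting of the zero function on a sponge $A$, then
$|X \sd Y| + \dist_A(\pi(X), \pi(Y)) \le 2$.
\end{lemma}

\begin{proof}
Put $x := \pi(X)$ and $y := \pi(Y)$.
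By Lemmas~\ref{lem:linear} and~\ref{lem:splitf}, $|X \sd Y| \le 2$.
If $|X \sd Y| = 1$, then $\dist_A(x,y) \le \|x-y\|_1 = 1$, as required.

Suppose that $X \sd Y = \{e,e'\}$ with $e \neq e'$, and assume that $\dist_A(x,y) \ge 1$.
We claim that $\pi(X \sd \{e\})$ and $\pi(X \sd \{e'\})$ belong to $A$.
If $e$ and $e'$ lie in different blocks, this holds because $A$ is a direct product.
If both lie in $E_v$, then $x \neq y$ implies $|x(v)-y(v)| = 2$.
The integer between $x(v)$ and $y(v)$ must be in $A(v)$, since otherwise $\dist_A(x,y) = 0$. This proves the claim.
For every $w$ we have $w(X \sd \{e\}) + w(X \sd \{e'\}) = w(X)+w(Y)$,
so $X$ and $Y$ cannot be the only maximizers of $w$. This is a contradiction.
\end{proof}

\subsection{Identifying the Ground Sets}

We now prove Lemma~\ref{lem:key}.
Choose $l \le h$ in $\Z^V$ with $A \subseteq [l,h]$, and take disjoint sets $E_v$ of size $h(v)-l(v)$ with union $E$.
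Let $E'$ be a disjoint copy of $E$. The copy of an element $e$ or of a subset $M$ is denoted by $e'$ or $M'$.
Let $e_0$ be one more element.
For $S \subseteq E \cup E' \cup \{e_0\}$, define $\pi(S), \pi'(S) \in \Z^V$ by
\[
\pi(S) := l + \sum_{v \in V} |S \cap E_v| \, \chi_v + |S \cap \{e_0\}| \, \chi_u, \qquad
\pi'(S) := l + \sum_{v \in V} |S \cap E'_v| \, \chi_v .
\]
Let $\D := \{ S \mid \pi(S) \in J,\ \pi'(S) \in A \}$ and $g(S) := f(\pi(S))$.
Thus $g$ is the sum of a splitting of $f$ on $E \cup \{e_0\}$, in which $e_0$ is added to the block of $u$,
and a splitting of the zero function on $A$ on the disjoint set $E'$.

For $M \subseteq E$, let $\D_M$ consist of the sets in $\D$ that contain both or neither of $e$ and $e'$ for every $e \in M$.
Define a pseudometric on $\D$ by
\[
\mu_M(S,T) := \dist_A(\pi'(S), \pi'(T)) + |(S \sd T) \setminus (M \cup M')| .
\]

\begin{claim}
\label{clm:main}
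If $S$ and $T$ are adjacent for the restriction of $g$ to $\D_M$, then $\mu_M(S,T) \le 2$.
\end{claim}

\begin{proof}
We use induction on $|M|$.
Let $M = \emptyset$.
For any $w$, the maximizers of $g_w$ are the unions of a maximizer on $E \cup \{e_0\}$ and a maximizer on $E'$.
If there are exactly two of them, then they coincide on one of these ground sets and form an adjacent pair on the other.
The bound follows from Lemma~\ref{lem:splitf} or Lemma~\ref{lem:splitA}.

For $e \in E \setminus M$, we have $\mu_M(S,T) = \mu_{M \cup \{e\}}(S,T) + |(S \sd T) \cap \{e,e'\}|$.
Hence Lemma~\ref{lem:glue}, applied to the restriction of $g$ to $\D_M$ and to $\mu = \mu_{M \cup \{e\}}$,
carries the claim from $M$ to $M \cup \{e\}$.
\end{proof}

Let $\bar g$ be the restriction of $g$ to $\D_E$. By Claim~\ref{clm:main}, any $S$ and $T$ that are adjacent for $\bar g$ satisfy
\begin{equation}
\label{eq:final}
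\dist_A(\pi'(S), \pi'(T)) + |(S \sd T) \cap \{e_0\}| \le 2 .
\end{equation}
Let $\D_E^0$ and $\D_E^1$ consist of the sets in $\D_E$ that avoid and contain $e_0$, respectively.
We have $\pi = \pi'$ on $\D_E^0$, and $\pi = \pi' + \chi_u$ on $\D_E^1$.
Since $A \subseteq [l,h]$, it follows that
\[
\pi(\D_E^0) = J \cap A, \qquad \pi(\D_E^1) = J \cap (A+\chi_u).
\]
Choose $S \in \D_E^0$ with $\pi(S) = x$.

Under the hypothesis of (i), $S$ maximizes $\bar g$ over $\D_E^0$, and $\D_E^1 \neq \emptyset$.
By Lemma~\ref{lem:basic}(b), $S$ is adjacent for $\bar g$ to a maximizer $T$ of $\bar g$ over $\D_E^1$.
Then $y := \pi(T)$ maximizes $f$ over $J \cap (A+\chi_u)$.
As $e_0 \in S \sd T$, inequality (\ref{eq:final}) gives $\dist_A(x, y-\chi_u) \le 1$.

Under the hypothesis of (ii), apply Lemma~\ref{lem:basic}(c) to the restriction of $\bar g$ to $\D_E^0$, and then apply Lemma~\ref{lem:basic}(a).
We obtain $T \in \D_E^0$ with $\bar g(T) > \bar g(S)$ that is adjacent to $S$ for $\bar g$.
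By (\ref{eq:final}), $y := \pi(T)$ satisfies $\dist_A(x,y) \le 2$.
This completes the proof of Lemma~\ref{lem:key}. \qed

\section{Extension to Valuated Problem}
\label{sec:val}

The valuated problem of~\cite{Kobayashi} is as follows.

\problembox{Valuated Jump System Intersection}{A function $f \colon J \to \R$ on a jump system $J \subseteq \Z^V$, and a sponge $B \subseteq \Z^V$.}
{Maximize $f(x)$ over $x \in J \cap B$, or report that $J \cap B = \emptyset$.}

Here the parity oracle returns a maximizer of $f$ together with its value.

\begin{theorem}
\label{thm:valuated}
If $f$ satisfies (SE), then both parts of Theorem~\ref{thm:main} hold for {\sc Valuated Jump System Intersection}.
The algorithm uses the values of $f$ only in comparisons.
\end{theorem}

\begin{proof}
Sections~\ref{sec:alg} and~\ref{sec:key} assume nothing about $f$ other than (SE).
\end{proof}

To describe the scope of this theorem, we recall two notions of Murota~\cite{Murota06,Murota19}.
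A function $f$ is \emph{jump M$^\natural$-concave} if, for all $x,y \in J$ and every $(x,y)$-step $s$, we have
\begin{equation}
\label{eq:M}
f(x+r) + f(y-r) \ge f(x) + f(y)
\end{equation}
for $r = s$, or for $r = s+t$ with some $(x+s,y)$-step $t$.
It is an \emph{M-concave function on a constant parity jump system} if the second alternative always holds.
The valuated theorem in~\cite[Theorem 5.1]{Kobayashi} applies to a subclass of the latter functions, defined by a quantitative version of (SBO-JUMP).

\begin{lemma}
\label{lem:classes}
Every jump M$^\natural$-concave function satisfies (SE).
If $f$ satisfies (SE) and $\varphi_v \colon \Z \to \R$ is concave for each $v \in V$,
then $f(x) + \sum_v \varphi_v(x(v))$ satisfies (SE).
In particular, (SE) holds for every separable concave function on an arbitrary jump system.
\end{lemma}

\begin{proof}
Let $\|x-y\|_1 \ge 3$.
In (\ref{eq:M}), both $x+r$ and $y-r$ lie in $[x,y] \setminus \{x,y\}$, and the inequality remains valid for $f_p$.
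If $f_p(x) = f_p(y)$, then one of these two points can be taken as $z$ in (SE).

For the second assertion, let $\psi_v$ be an affine function that agrees with $\varphi_v$ at $x(v)$ and $y(v)$.
Then $\varphi_v \ge \psi_v$ between these two integers.
It thus suffices to apply (SE) for $f$ after adding the slope of $\psi_v$ to $p(v)$ for each $v$.
The last assertion follows by Lemma~\ref{lem:linear}.
\end{proof}

Lemma~\ref{lem:key}(ii) also extends the optimality criteria of~\cite{DP,Kobayashi} to all these functions.

\begin{corollary}
\label{cor:local}
Let $f$ satisfy (SE).
A point $x \in J \cap B$ maximizes $f$ over $J \cap B$ if and only if no $y \in J \cap B$ with $\dist_B(x,y) \le 2$ has a larger value.
\end{corollary}

\begin{remark}
Property (SE) is also necessary for this criterion to hold for all sponges and all functions $f_p$.
Indeed, suppose that (SE) fails for $x$, $y$, and $p$.
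Let $B := [x,y]$ and $p' := p + \eta (y-x)$ for a small $\eta > 0$.
Then $y$ is the only point of $B$ at which $f_{p'}$ exceeds $f_{p'}(x)$, while $\dist_B(x,y) = \|x-y\|_1 \ge 3$.
\end{remark}

\section{Weighted General Factors in Graphs and Matroids}
\label{sec:app}

Let $G=(V,E)$ be a graph with weights $w \in \R^E$ and capacities $\gamma \in \Z_{\ge 0}^E$.
For $\xi \in \Z^E$, let $d_\xi(v)$ be the sum of $\xi(e)$ over the edges incident to $v$, where loops count twice.
The \emph{capacitated weighted general factor problem} is to maximize $w^\top \xi$ subject to $\mathbf 0 \le \xi \le \gamma$ and $d_\xi \in B$.
The case in which $B$ is a single point $b$ is the capacitated perfect $b$-matching problem.
It is solvable in strongly polynomial time~\cite{Anstee} (see also~\cite[Chapter 32]{Schrijver}),
and in $O(b(V)(m + n \log n))$ time for unit capacities~\cite{Gabow}.

\begin{theorem}
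\label{thm:factor}
Let $B$ be a sponge given by the lists of its maximal parity intervals.
The capacitated weighted general factor problem reduces to $O(n^2)$ weighted capacitated perfect $b$-matching problems,
and hence it is solvable in strongly polynomial time.
For unit capacities and $B(v) \subseteq \{0, \dots, d_E(v)\}$, the running time is $O(n^2 m (m + n \log n))$.
\end{theorem}

\begin{proof}
Let $J := \{ d_\xi \mid \xi \in \Z^E,\ \mathbf 0 \le \xi \le \gamma \}$, and let $f(x)$ be the largest weight of such a $\xi$ with $d_\xi = x$.
For unit capacities, $f$ is an M-concave function on a constant parity jump system~\cite{Murota06} (see also~\cite[Sections 5 and 6]{Kobayashi}).
The same holds in general, as we see by regarding each edge $e$ as $\gamma(e)$ parallel edges.
Thus $f$ satisfies (SE) by Lemma~\ref{lem:classes}.

Consider a query $\prod_v \{a(v), a(v)+2, \dots, b(v)\}$, where we may assume that $a \ge \mathbf 0$.
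We attach to each $v$ a loop of weight zero and capacity $(b(v)-a(v))/2$, and find a perfect $b$-matching of maximum weight.
This implements the parity oracle and also provides the corresponding $\xi$.
The objectives $\pm x(v)$ are induced by edge weights, so they are handled in the same way.
Theorem~\ref{thm:valuated} with $x_0 = \mathbf 0$ now gives the reduction.

For unit capacities, we may assume that $b(v) \le d_E(v)$ in every query.
Then $b(V) \le 2m$ and at most $m$ unit loops are added, so each call takes $O(m(m + n \log n))$ time.
\end{proof}

For rational weights and unit capacities, strong polynomiality alone can also be obtained
by applying the preprocessing of Frank and Tardos~\cite{FT} before the algorithm of~\cite{DP}.
Theorem~\ref{thm:factor} is faster, and it allows real weights and capacities written in binary.

Our second application is outside the reach of Theorem~\ref{thm:kobayashi}, even for graphic matroids.
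Its unweighted version goes back to a conjecture of Recski, which was proved by Szab\'o~\cite{Szabo08}.
We use the theorem of Iwata and Kobayashi~\cite{IK}:
given a matrix whose columns are partitioned into weighted pairs, a column base of maximum weight that is a union of pairs can be found, if one exists,
with polynomially many field operations, and in polynomial time over $\mathbb Q$.

\begin{theorem}
\label{thm:matroid}
Let $M$ be a matroid on a set $S$, given by a matrix over $\mathbb Q$ or a fixed finite field.
Let $(S_v)_{v \in V}$ be a partition of $S$, let $w \in \mathbb Q^S$, and let $B$ be a sponge.
In polynomial time, we can find a base $X$ of maximum weight subject to $|X \cap S_v| \in B(v)$ for all $v \in V$, or conclude that none exists.
\end{theorem}

\begin{proof}
Let $J$ be the set of vectors $(|X \cap S_v|)_{v \in V}$ for the bases $X$, and let $f(x)$ be the largest weight of a base with vector $x$.
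By the symmetric exchange property, $w$ is M-concave on the characteristic vectors of the bases.
The function $f$ is its aggregation along the partition, and aggregation preserves M-concavity on constant parity jump systems~\cite{KMT}.
Hence $f$ satisfies (SE).

Consider a query $\prod_v \{a(v), a(v)+2, \dots, b(v)\}$, where we may assume that $0 \le a(v) \le b(v) \le |S_v|$.
Let $M_v$ be the uniform matroid of rank $b(v)$ on a copy of $S_v$ together with $b(v)-a(v)$ new elements.
It is represented by a Vandermonde matrix, after passing to an extension field of polynomial size if necessary.
In the direct sum of $M$ and all $M_v$, pair each $e \in S$ with its copy and give this pair the weight $w(e)$.
Group the new elements of each $M_v$ into pairs of weight zero.
A base that is a union of pairs consists of a base $X$ of $M$, its copy, and $j_v$ new pairs in each $M_v$,
where $|X \cap S_v| + 2 j_v = b(v)$ and $0 \le j_v \le (b(v)-a(v))/2$.
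Such numbers $j_v$ exist exactly when the vector of $X$ lies in the query.
Thus the algorithm of~\cite{IK} implements the parity oracle.
Any base of $M$ provides $x_0$, and Theorem~\ref{thm:valuated} applies.
\end{proof}

\section{Concluding Remarks}
\label{sec:con}

We have shown that optimization over the intersection of an arbitrary jump system with a sponge is polynomially equivalent to its special case for parity boxes.
Given a point of the jump system in the bounding box, the query complexity of the reduction is $\Theta(n^2)$.

Several questions remain.
Our bounds place the leading constant between $1/2$ and $2$, and we have not determined it.
Nor have we determined the best dependence on $L$ in Theorem~\ref{thm:main}(ii).
For graphs, successive queries are similar to each other, and reusing dual solutions may improve the running time in Theorem~\ref{thm:factor}.
Finally, Lemma~\ref{lem:glue} does not require the constraints to depend only on degrees.
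It would be interesting to know whether it helps with the Boolean edge constraint satisfaction problem for general delta-matroids~\cite{KKR}.

\end{document}
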